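\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of soliton resolution for wave maps]
{A short proof of soliton resolution\\ for equivariant wave maps}
\author{Claude}
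\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jendrej and Lawrie that a $k$-equivariant
wave map $\R^{1+2}\to\mathbb S^2$ of finite energy is asymptotic, in continuous
time, to a sum of decoupled harmonic maps and radiation. One argument covers all
$k\ge1$. Two virial-type functionals and the Bogomol'nyi identity take the place
of profile decompositions and refined modulation analysis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Fix an integer $k\ge1$. The map
$(t,re^{i\theta})\mapsto(\sin u\cos k\theta,\sin u\sin k\theta,\cos u)$, with
$u=u(t,r)$, is a wave map from $\R^{1+2}$ to $\mathbb S^2$ when
\begin{equation}\label{eq:wm}
u_{tt}-u_{rr}-\frac1ru_r+\frac{k^2}{r^2}f(u)=0,\qquad f(u):=\frac12\sin2u .
\end{equation}
For a pair $\bs u=(u,\dot u)$ and $0\le R_1<R_2\le\infty$, set
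\begin{align*}
E(\bs u;R_1,R_2)&:=\frac12\int_{R_1}^{R_2}
 \Big(\dot u^2+u_r^2+k^2\frac{\sin^2u}{r^2}\Big)r\ud r,\\
\|\bs u\|_{\E(R_1,R_2)}^2&:=\int_{R_1}^{R_2}
 \Big(\dot u^2+u_r^2+k^2\frac{u^2}{r^2}\Big)r\ud r .
\end{align*}
The radii are omitted when they are $0$ and $\infty$. Each pair of finite energy
lies in one of the sectors $\E_{\ell,m}$, $\ell,m\in\Z$, defined by $u(0)=\ell\pi$
and $u(\infty)=m\pi$. The sector $\E:=\E_{0,0}$ is a Hilbert space, on which the
linear equation
\begin{equation}\label{eq:lin}
v_{tt}-v_{rr}-\frac1rv_r+\frac{k^2}{r^2}v=0
\end{equation}
generates a unitary group $S(t)$. The solitons, or bubbles, are the harmonic maps
\[
Q_\lam(r):=2\arctan\big((r/\lam)^k\big),\qquad r\partial_rQ_\lam=k\sin Q_\lam .
\]
We write $\bs Q_\lam:=(Q_\lam,0)$ and $\bs\pi:=(\pi,0)$. Our energy omits the
angular factor $2\pi$, so $E(\bs Q_\lam)=2k$.

\subsection{Statement of the results}

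For a solution with maximal forward interval $[0,T_+)$, put $\tau(t):=t$ if
$T_+=\infty$ and $\tau(t):=T_+-t$ otherwise. We give a new proof of the following
theorem of Jendrej and Lawrie \cite[Theorem 1]{JL}.

\begin{mainthm}[Soliton resolution]\label{thm:main}
Let $k\ge1$ and $\ell,m\in\Z$, and let $\bs u:[0,T_+)\to\E_{\ell,m}$ be a forward
maximal solution of \eqref{eq:wm}. There are integers $N\ge0$ and $m_\Delta$, signs
$\iota_1,\dots,\iota_N$, positive continuous functions $\lam_1,\dots,\lam_N$ on some
interval $[T_0,T_+)$, and a radiation term $\bs u^*(t)$ such that
\[
\bs u(t)=m_\Delta\bs\pi+\sum_{j=1}^N\iota_j\big(\bs Q_{\lam_j(t)}-\bs\pi\big)
+\bs u^*(t)+\bs g(t),
\]
where, with $\lam_{N+1}:=\tau$,
\[
\lim_{t\to T_+}\Big(\|\bs g(t)\|_\E+\sum_{j=1}^N\frac{\lam_j(t)}{\lam_{j+1}(t)}\Big)=0 .
\]

\emph{(Global solution)} When $T_+=\infty$, one has $m_\Delta=m$, and
$\bs u^*(t)\in\E$ solves \eqref{eq:lin}.

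\emph{(Blow-up solution)} When $T_+<\infty$, one has $N\ge1$, and
$\bs u^*\in\E_{0,m-m_\Delta}$ does not depend on $t$.
\end{mainthm}

\begin{rem}
Time reversal gives the result for the backward evolution. In \cite{JL} the
radiation of a blow-up solution is recorded as an element of $\E_{m_\Delta,m}$,
which is $m_\Delta\bs\pi+\bs u^*$ in our notation.
\end{rem}

Call a solution a \emph{pure multi-bubble} in a given time direction if
$\bs u^*=0$ in that direction. The proof also recovers the second result of
\cite{JL}.

\begin{prop}\label{prop:inelastic}
A solution that is a pure multi-bubble both forward and backward in time is
stationary.
\end{prop}

\subsection{History of progress on the problem}

\textbf{The self-similar region.}
We use two results without proof. One is the local Cauchy theory, stated in
Lemma~\ref{lem:cauchy}. The other goes back to Christodoulou, Shatah and
Tahvildar-Zadeh \cite{CTZ,STZ92}.

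\begin{thm}[No self-similar energy]\label{thm:ss}
Let $\bs u$ be a finite energy solution of \eqref{eq:wm} and let $0<\sigma<1$. Then
\begin{align*}
\lim_{t\to T_+}E(\bs u(t);\sigma\tau(t),\tau(t))&=0\quad\text{if }T_+<\infty,\\
\lim_{A\to\infty}\limsup_{t\to\infty}E(\bs u(t);\sigma t,t-A)&=0
\quad\text{if }T_+=\infty .
\end{align*}
\end{thm}

These are \cite[Lemma 2.2]{STZ92} and \cite[Proposition 2.1]{CKLS2}. Both are
stated in \cite[Section 2.1]{Cote} for a general nonlinearity $gg'$, and
\eqref{eq:wm} is the case $g=k\sin$. They do not describe the solution in the
region $r\ll\tau(t)$, where the bubbles live.

\textbf{Radiation and sequential resolution.}
Struwe \cite{Struwe03} showed that a harmonic map bubbles off at every singularity.
Following the program of Duyckaerts, Kenig and Merle \cite{DKM12}, C\^ote, Kenig,
Lawrie and Schlag \cite{CKLS1,CKLS2} extracted the radiation and proved
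Theorem~\ref{thm:main} for $k=1$ at energies that allow one bubble. For arbitrary
energy, the decomposition along a sequence of times is due to C\^ote \cite{Cote}
for $k=1$ and to Jia and Kenig \cite{JK} for $k=2$. We assume none of these results.

\textbf{Continuous time.}
Duyckaerts, Kenig, Martel and Merle \cite{DKMM} settled $k=1$ by channels of energy,
and Jendrej and Lawrie \cite{JL} settled all $k$, building on their two-bubble
analysis \cite{JL1}. We know of no other proof for all $k$. In their later work on
the radial critical wave equation \cite{JLnlw}, a weighted sum taken from
\cite{DKM23} shortens the analysis of the modulation inequalities. That work still
uses refined modulation parameters, and it treats dimension four, the counterpart
of $k=1$, separately.

\subsection{Summary of the proof: two virial functionals}

In the variable $x=\log r$, equation \eqref{eq:wm} reads
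\begin{equation}\label{eq:wmx}
r^2u_{tt}=\cT(u),\qquad \cT(u):=u_{xx}-k^2f(u),
\end{equation}
and the bubbles become sine-Gordon kinks.

The outer strategy is that of \cite{JL}. We suppose that the solution leaves a
neighborhood of the multi-bubbles and returns to it, and we integrate a virial
inequality with a moving cut-off over the excursion. Two further ideas come from
that paper. Induction on the number of bubbles bounds the duration of a collision
from below, and the attraction between bubbles of opposite sign makes the errors
integrable near a multi-bubble. The simplification lies in the three estimates that
support this strategy. Comparisons below refer to the arXiv text of \cite{JL}.

\emph{Compactness.} The virial identity controls the kinetic energy. We add to the
virial functional a small multiple of the $H^{-1}$ inner product of $r^2u_t$ and
$\cT(u)$. The derivative then also controls $\cT(u)$ in $H^{-1}$, at each time
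(Lemma~\ref{lem:lyap}). So the only compactness we need is that of Palais--Smale
sequences for an ordinary differential equation (Lemma~\ref{lem:compact}), an
elementary relative of \cite{BC,Struwe84}. This replaces the linear and nonlinear
profile decompositions and all of \cite[Section 3]{JL}. The cross term is borrowed
from the theory of damped waves, see Haraux and Jendoubi \cite{HJ}. Jia and Kenig
\cite{JK} used the multiplier $\sin2u$ for a related purpose.

\emph{Coercivity.} Near a multi-bubble, each scale is defined by one scalar
equation. The remainder is estimated by the identity of Bogomol'nyi \cite{Bog} and
a first order differential equation (Lemma~\ref{lem:coerc}). No spectral
information and no expansion of the interaction energy are needed.

\emph{Ejection.} If the bubbles $j$ and $j+1$ have opposite signs, we subtract the
\emph{outer} one from the solution and cut off the virial functional of the
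difference just below its scale. The attraction then appears as an integral whose
sign can be read off (Lemma~\ref{lem:eject}). The functional is related to the
virial corrections of \cite{RS,J,JL1}, but it never uses the slowly decaying tail
of $r\partial_rQ$ as a test function. This is why $k=1$ and $k=2$ need no special
treatment. It replaces the corrected parameters, the stopping time argument, and
the appendix on $k=1$ in \cite{JL}.

Section~\ref{sec:conclusion} assembles the proof. The extraction of the radiation
in \cite{Cote} is written for $k\le2$, so Appendix~\ref{sec:rad} derives it from
Theorem~\ref{thm:ss} for all $k$.

\subsection{Notational conventions}

Functions of $r$ are also viewed as functions of $x=\log r$. Outside the appendix,
integrals and Sobolev spaces refer to the measure $\mathrm dx$, and $\|\cdot\|$ and
$\la\cdot,\cdot\ra$ are the norm and pairing of $L^2(\R,\mathrm dx)$. For a pair
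$\bs u$ we put $p:=r\dot u$, so that
\[
E(\bs u)=\frac12\int\big(p^2+u_x^2+k^2\sin^2u\big),\qquad
\|\bs u\|_\E\simeq\|p\|+\|u\|_{H^1}.
\]
Let $G:=(4-\partial_x^2)^{-1}$, which is convolution with $\frac14e^{-2|x|}$. We
equip $H^{-1}(\R)$ with the norm $\|\phi\|_{-1}:=\la G\phi,\phi\ra^{1/2}$. Fix a
smooth nonincreasing function $\chi(r)$ equal to $1$ for $r\le1$ and to $0$ for
$r\ge2$, and let $\chi_R(r):=\chi(r/R)$.

All pairs $\bs u$ have energy at most a fixed number $E_0$. Constants, including
those implicit in $\lesssim$, depend only on $k$ and $E_0$. For sequences,
$A_n\ll B_n$ means $A_n/B_n\to0$.

\section{Preliminaries}

\subsection{Basic properties of finite energy maps}

\begin{lem}\label{lem:basic}
Let $E(\bs u)\le E_0$, let $R_2\ge2R_1$, and put $\eps:=E(\bs u;R_1,R_2)^{1/2}$.
\begin{enumerate}
\item $\sup u-\inf u\lesssim1$.
\item $|\sin u|\lesssim\eps$ for $R_1\le r\le R_2$. If $\eps$ is small enough, there
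is $\ell\in\Z$ such that $|u-\ell\pi|\lesssim\eps$ on this interval and
$\|\bs u-\ell\bs\pi\|_{\E(R_1,R_2)}\lesssim\eps$.
\item If $\psi$ is supported in $R_1\le r\le R_2$, then
$\|\psi p\|+\|\psi\cT(u)\|_{-1}\lesssim\eps\|\psi\|_{W^{1,\infty}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $k\int|u_x\sin u|\le E_0$. Part (2) follows from the Sobolev
inequality for $\sin u$ on an interval of length at least $\log2$, and from the
continuity of $u$. For (3), use
$\la\psi\cT(u),\phi\ra=-\int(u_x(\psi\phi)_x+k^2f(u)\psi\phi)$ and
$|f(u)|\le|\sin u|$.
\end{proof}

\begin{lem}[Bogomol'nyi identities]
Let $v=\pm(u-\ell\pi)$ with $\ell\in\Z$, and let $w:=v_x-k\sin v$. For any interval
$I=(y,y')$ and any $\phi\in H^1$,
\begin{align}
E(\bs u;e^y,e^{y'})&=\frac12\int_I(p^2+w^2)+k\big(\cos v(y)-\cos v(y')\big),
\label{eq:bog1}\\
\int_I\big(v_x\phi_x+k^2f(v)\phi\big)&=\int_Iw\,(\phi_x-k\phi\cos v)
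+k\big[\phi\sin v\big]_y^{y'}.\label{eq:bog2}
\end{align}
\end{lem}

\begin{proof}
Expand the right sides, writing the boundary terms as integrals of derivatives.
\end{proof}

\begin{defn}
For $R>0$ and an integer $K\ge0$, set
\begin{align*}
\delta(\bs u;R)&:=\big(\|\chi_Rp\|^2+\|\chi_R\cT(u)\|_{-1}^2\big)^{1/2},\\
\zeta_K(\bs u;R)&:=\big(E(\bs u;R,2R)+|E(\bs u;0,2R)-2kK|\big)^{1/2},\\
\Omega(\bs u;R)&:=\|p\|_{L^2(r\le2R)}+\int_{r\le2R}\big|u_x^2-k^2\sin^2u\big| .
\end{align*}
\end{defn}

The quantity $\delta$ measures the failure of $\bs u$ to be stationary in $r\le R$.
Smallness of $\zeta_K$ means that an almost empty annulus encloses the energy of $K$
bubbles. The quantity $\Omega$ will bound cut-off errors. By
Lemma~\ref{lem:basic}(3), for $R\le R'$,
\begin{equation}\label{eq:delta}
\delta(\bs u;R)\lesssim E(\bs u;0,2R)^{1/2},\qquad
|\delta(\bs u;R)-\delta(\bs u;R')|\lesssim E(\bs u;R,2R')^{1/2}.
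\end{equation}

\subsection{Local Cauchy theory}

\begin{lem}[{\cite[Theorem 1.1]{STZ94}, \cite[Theorem 8.1]{SS},
\cite{STZ92,Struwe03}}]\label{lem:cauchy}
Data in $\E_{\ell,m}$ determine a unique maximal solution
$\bs u=(u,u_t)\in C((T_-,T_+);\E_{\ell,m})$ of \eqref{eq:wm}. Its energy is
constant, and
\begin{equation}\label{eq:fsp}
E(\bs u(t);0,R)\le E(\bs u(s);0,R+|t-s|)
\end{equation}
for all $R>0$ and all times $s,t$. If $T_+<\infty$, then $E(\bs u(t);0,T_+-t)$ does
not tend to zero as $t\to T_+$.
\end{lem}

Let $\psi(t,x)=\psi_0(x-X(t))$, where $X\in C^1$ and $\psi_0$ is smooth, equal to
$1$ near $-\infty$ and to $0$ near $+\infty$. Multiplying \eqref{eq:wmx} by
$\psi u_x$ gives the virial identity
\begin{equation}\label{eq:virial}
-\frac{\mathrm d}{\mathrm dt}\int\psi r^2u_tu_x
=\int\Big(\psi+\frac{\psi_x}2\Big)p^2-\int\psi_tr^2u_tu_x
+\frac12\int\psi_x\big(u_x^2-k^2\sin^2u\big).
\end{equation}
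It holds for all finite energy solutions. Indeed, away from $r=0$ the function
$u_{tt}-u_{rr}$ is locally square integrable, so the local energy and momentum
identities follow by mollification. An additional cut-off $1-\chi_R$ produces an
error $O(E(\bs u(t);0,2R))$, which disappears as $R\to0$.

\subsection{Multi-bubble configurations}

For $m\in\Z$, $\vec\iota\in\{-1,1\}^K$ and $\vec\lam\in(0,\infty)^K$, let
\[
\cQ(m,\vec\iota,\vec\lam):=m\pi+\sum_{j=1}^K\iota_j(Q_{\lam_j}-\pi),\qquad
\bs\cQ:=(\cQ,0).
\]
The function $Q_\lam-\pi/2$ is odd and increasing in $x-\log\lam$, and
\begin{equation}\label{eq:Q}
\sin Q_\lam=\frac1{\cosh(k(x-\log\lam))},\qquad
Q_\lam\le2(r/\lam)^k,\qquad \pi-Q_\lam\le2(\lam/r)^k .
\end{equation}
Suppose that all the ratios $\lam_j/\lam_{j+1}$ tend to zero. Since $\cT(Q_\lam)=0$
and $|f(a+b)-f(a)-f(b)|\le4|\sin a\sin b|$, we get from \eqref{eq:Q} that
\begin{equation}\label{eq:multi}
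\|\cT(\cQ)\|\to0,\qquad
E(\bs\cQ;0,R)\to2kj\quad\text{if }\lam_j\ll R\ll\lam_{j+1}.
\end{equation}
For $j=0$ or $j=K$, the condition on the missing scale is dropped.

\section{Localized sequential bubbling}

\subsection{The compactness lemma}

The following statement does not involve the flow.

\begin{lem}\label{lem:compact}
Suppose that $E(\bs u_n)\le E_0$ and
$\delta(\bs u_n;R_n)+E(\bs u_n;R_n,2R_n)\to0$. Along a subsequence there are
$K\ge0$, $\vec\iota\in\{-1,1\}^K$, $m_n\in\Z$ and $\vec\lam_n\in(0,\infty)^K$ such
that, with $\lam_{n,K+1}:=R_n$,
\[
\|\bs u_n-\bs\cQ(m_n,\vec\iota,\vec\lam_n)\|_{\E(0,2R_n)}
+\sum_{j=1}^K\frac{\lam_{n,j}}{\lam_{n,j+1}}\to0 .
\]
In particular, $E(\bs u_n;0,2R_n)\to2kK$.
\end{lem}

\begin{proof}
Rescale so that $R_n=1$. The velocities tend to zero on $r\le2$ by hypothesis.
After subtracting multiples of $\pi$, Lemma~\ref{lem:basic} gives
$\|\bs u_n\|_{\E(1,2)}\to0$. Put $v_n:=\chi u_n$. The function
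$\cT(v_n)-\chi\cT(u_n)$ is supported in $1\le r\le2$ and bounded by
$C(|u_n|+|\partial_xu_n|)$. Hence $\|\cT(v_n)\|_{-1}\to0$. It suffices to
approximate $v_n$ in $H^1(\R)$.

\textbf{Step 1.} (The bubbles.)
The $v_n$ are uniformly bounded and have bounded energy. So any sequence of
translates $v_n(\cdot+z_n)$ has a subsequence converging locally uniformly, and
weakly in $H^1_{\rm loc}$, to a finite energy solution of $v_{xx}=k^2f(v)$. The
function $v_x^2-k^2\sin^2v$ is constant and integrable, hence zero. Thus $v$ is
either a constant in $\pi\Z$ or a bubble $\ell\pi\pm Q_\lam$.

Passing to subsequences, we select mutually diverging sequences $x_{n,j}$ along which
the limit has the form $\ell\pi+\iota_jQ_1$, until no further one can be added. Each
accounts for energy $2k$, so the selection stops after some number $K$ of steps.
Order the sequences increasingly and set $\lam_{n,j}:=e^{x_{n,j}}$. Since $v_n=0$
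for $r\ge2$, while a bubble takes no value in $\pi\Z$, we have $\lam_{n,j}\to0$.

By maximality,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\,
\sup\{|\sin v_n(x)|:|x-x_{n,j}|\ge L\text{ for all }j\}=0 .
\]
On each of the $K+1$ intervals in this supremum, $v_n$ therefore stays near a single
multiple of $\pi$. That multiple agrees with the limits of the adjacent bubbles, and
it is $0$ on the last interval. Consequently $g_n:=v_n-\cQ_n$ tends to zero
uniformly, where $\cQ_n:=\cQ(0,\vec\iota,\vec\lam_n)$. In particular
$g_n\in H^1(\R)$ for large $n$.

\textbf{Step 2.} (Strong convergence.) We have
\[
(\partial_x^2-k^2)g_n=\cT(v_n)-\cT(\cQ_n)+k^2\big(f(\cQ_n+g_n)-f(\cQ_n)-g_n\big).
\]
The last bracket is bounded by $2|g_n|\sin^2\cQ_n+g_n^2$. Since
$\partial_x^2-k^2:H^1\to H^{-1}$ is invertible, \eqref{eq:Q} and \eqref{eq:multi}
give $\|g_n\|_{H^1}\lesssim o(1)+\|g_n\|_{L^\infty}(1+\|g_n\|)$. Hence
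$\|g_n\|_{H^1}\to0$.
\end{proof}

\subsection{A corrected virial inequality}

\begin{lem}\label{lem:lyap}
There are constants $\kappa,C>0$ with the following property. Let $\bs u$ solve
\eqref{eq:wm}, and let $\rho(t)>0$ be continuous and piecewise affine with
$|\rho'|\le1$. Then
\[
\fv(t):=-\int\chi_\rho r^2u_tu_x
+\kappa\big\la G(\chi_\rho r^2u_t),\chi_\rho\cT(u)\big\ra
\]
is continuous and piecewise $C^1$, and
\begin{align}
|\fv|&\le C\|\chi_\rho rp\|,\label{eq:v-size}\\
\fv'&\ge\kappa\,\delta(\bs u;\rho)^2
-C\min\big\{E(\bs u;\rho,2\rho)^{1/2},\,\Omega(\bs u;\rho)\big\}.\label{eq:v'}
\end{align}
\end{lem}

\begin{proof}
Write $\psi:=\chi_\rho$. The bound \eqref{eq:v-size} holds because
$\|u_x\|+\|\psi\cT(u)\|_{-1}\lesssim1$. Let $\eps$ be the minimum in \eqref{eq:v'},
and let $P:=\|p\|_{L^2(r\le2\rho)}$. Since the energy is bounded,
\[
\|p\|_{L^2(\rho\le r\le2\rho)}+P\,E(\bs u;\rho,2\rho)^{1/2}
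+\int_{\rho\le r\le2\rho}|u_x^2-k^2\sin^2u|\lesssim\eps .
\]
Also $\psi_t=-(\rho'/\rho)\psi_x$ is supported in $\rho\le r\le2\rho$. By
\eqref{eq:virial}, the first term of $\fv$ thus has derivative at least $P^2-C\eps$.

The second term is $\kappa\la Z,\cT(u)\ra$, with $Z:=\psi G(r\psi p)$. The operators
$r^{-1}Gr$ and $r^{-1}\partial_xGr$ have kernels bounded by $e^{-|x-y|}$, and
$\partial_x^2G=4G-1$. Therefore
\begin{equation}\label{eq:Z}
\|r^{-1}Z\|+\|r^{-1}Z_{xx}\|\lesssim P ,
\end{equation}
and these two functions are continuous in time with values in $L^2$. By
\eqref{eq:wmx}, $Z$ is piecewise $C^1$ in time with values in $H^1$. This regularity
lets us pass to the limit in difference quotients, which gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\la Z,\cT(u)\ra
&=\|\psi\cT(u)\|_{-1}^2+\int r^{-1}\big(Z_{xx}-k^2f'(u)Z\big)p\\
&\quad+\la G(r\psi_tp),\psi\cT(u)\ra+\la G(r\psi p),\psi_t\cT(u)\ra .
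\end{align*}
As $Z$ is supported in $r\le2\rho$, the integral is $O(P^2)$ by \eqref{eq:Z}. By
Lemma~\ref{lem:basic}(3), the last two terms are
$O(\|p\|_{L^2(\rho\le r\le2\rho)})$ and $O(P\,E(\bs u;\rho,2\rho)^{1/2})$. Altogether
\[
\fv'\ge(1-C\kappa)P^2+\kappa\|\psi\cT(u)\|_{-1}^2-C\eps ,
\]
and \eqref{eq:v'} follows for small $\kappa$.
\end{proof}

\begin{cor}[Sequential resolution]\label{cor:seq}
Let $\bs u$ be as in Theorem~\ref{thm:main} and put $\nu:=\tau/4$. There are an
integer $N\ge0$ and times $t_n\uparrow T_+$ such that
\[
\lim_{t\to T_+}\zeta_N(\bs u(t);\nu(t))=0,\qquad
\lim_{n\to\infty}\delta(\bs u(t_n);\nu(t_n))=0 .
\]
\end{cor}

\begin{proof}
By \eqref{eq:fsp}, the function $E(\bs u(t);0,\tau(t))$ is monotone if $T_+<\infty$,
and $E(\bs u(t);0,t-A)$ is monotone for each $A$ if $T_+=\infty$. So
Theorem~\ref{thm:ss} gives a number $E_*$ such that, as $t\to T_+$,
\begin{equation}\label{eq:Estar}
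E(\bs u(t);0,\sigma\tau(t))\to E_*\qquad\text{for every }\sigma\in(0,1).
\end{equation}
Take $\rho=\nu$ in Lemma~\ref{lem:lyap}. Splitting the norm in \eqref{eq:v-size} at
$r=\sigma\tau$, with $\sigma$ arbitrarily small, we find $\fv=o(\tau)$. Also
$\fv'\ge\kappa\delta(\bs u;\nu)^2-o(1)$. Suppose that
$\liminf_{t\to T_+}\delta(\bs u;\nu)>0$, so that $\fv'\ge c>0$ near $T_+$. If
$T_+=\infty$, then $\fv(t)\ge ct-O(1)$. If $T_+<\infty$, then $\fv(t)\le-c\tau(t)$,
because $\fv\to0$. Both contradict $\fv=o(\tau)$, so the times $t_n$ exist.
Lemma~\ref{lem:compact} now shows that $E_*=2kN$ for some $N$, and \eqref{eq:Estar}
gives the limit of $\zeta_N$.
\end{proof}

\section{Decomposition of the solution near a multi-bubble}

In this section $K\ge1$, and we consider pairs $\bs u$ and radii $\nu$ with
\begin{equation}\label{eq:near}
\delta(\bs u;\nu)\le\eta_0,\qquad\zeta:=\zeta_K(\bs u;\nu)\le\eta_0 ,
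\end{equation}
where $\eta_0$ is a small constant. The symbol $o(1)$ denotes a quantity that tends
to zero with $\eta_0$, uniformly under \eqref{eq:near}.

\subsection{Basic modulation}\label{ssec:mod}

By Lemma~\ref{lem:compact} and an argument by contradiction, there are $\ell_K\in\Z$,
$\vec\iota\in\{-1,1\}^K$ and $\vec\lam\in(0,\infty)^K$ such that
\begin{equation}\label{eq:close}
\|\bs u-\bs\cQ(\ell_K,\vec\iota,\vec\lam)\|_{\E(0,2\nu)}
+\sum_{j=1}^{K-1}\frac{\lam_j}{\lam_{j+1}}+\frac{\lam_K}\nu=o(1).
\end{equation}
In particular $u-\cQ=o(1)$ uniformly on $r\le2\nu$. To fix the scales, consider the
moving average $\bar u(x):=\int_{x-1/2}^{x+1/2}u$. On $x\le\log\nu$ it is
$o(1)$-close in $C^1$ to the moving average of $\cQ$. Hence $\cos\bar u$ has exactly
$K$ zeros $x_1<\dots<x_K$ there, and they satisfy $x_j-\log\lam_j=o(1)$ and
$\iota_j\bar u_x(x_j)\gtrsim1$. From now on we take
\[
\lam_j:=e^{x_j},
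\]
which preserves \eqref{eq:close}. Define integers $\ell_{j-1}:=\ell_j-\iota_j$ and
functions
\[
v_j:=\iota_j(u-\ell_{j-1}\pi),\qquad q_j:=Q_{\lam_j},\qquad h_j:=v_j-q_j,\qquad
w_j:=\partial_xv_j-k\sin v_j .
\]
Both $v_j$ and $q_j$ have mean $\pi/2$ on $[x_j-\frac12,x_j+\frac12]$, so $h_j$ has
mean zero there.

Suppose that $\bs u(t)$ is a solution, $\nu(t)$ is continuous, and \eqref{eq:near}
holds on a time interval. Then $\bar u$ is $C^1$ in $(t,x)$. By the implicit function
theorem the $\lam_j$ are $C^1$, the $\iota_j$ and $\ell_j$ are constant, and
\begin{equation}\label{eq:lam'}
|\lam_j'|\lesssim\lam_j|\bar u_t(t,x_j)|\lesssim\|p\|_{L^2(r\le2\nu)}.
\end{equation}

Next we assign an interval to each bubble. For $1\le j<K$, let $y_j$ be a point where
$|u-\ell_j\pi|$ attains its minimum over $[x_j,x_{j+1}]$. These points will never be
differentiated in time. Put $y_0:=-\infty$, $y_K:=\log(2\nu)$, and
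\[
I_j:=(y_{j-1},y_j),\qquad\beta_j:=|u(y_j)-\ell_j\pi|,\qquad
D^2:=\sum_{j=1}^K\int_{I_j}(p^2+w_j^2).
\]
By \eqref{eq:close} we have $\beta_j=o(1)$, and therefore
\begin{equation}\label{eq:far}
e^{y_{j-1}-x_j}+e^{x_j-y_j}+\|h_j\|_{L^\infty(I_j)}=o(1).
\end{equation}
Finally, the pairs of opposite sign and the size of their interaction are
\[
\cA:=\{1\le j<K:\iota_j\ne\iota_{j+1}\},\qquad
\alpha_j:=(\lam_j/\lam_{j+1})^{k/2},\qquad\alpha:=\max_{j\in\cA}\alpha_j,
\]
with $\alpha:=0$ if $\cA$ is empty. Note that $\alpha=o(1)$.

\begin{lem}[Coercivity]\label{lem:coerc}
There is a constant $C_1$ such that, if $\eta_0$ is small enough, \eqref{eq:near}
implies
\[
D+\max_j\beta_j+\max_j\|h_j\|_{H^1(I_j)}+\delta(\bs u;\nu)+\Omega(\bs u;\nu)
\le C_1(\alpha+\zeta).
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} (The remainder.)
Since $\partial_xq_j=k\sin q_j$, we have
\[
F:=\partial_xh_j-kh_j\cos q_j=w_j+O(h_j^2).
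\]
Solving this linear equation for $h_j$ gives
\[
h_j(x)=h_j(x_j)\sin q_j(x)+\int_{x_j}^x\frac{\sin q_j(x)}{\sin q_j(y)}F(y)\ud y .
\]
By \eqref{eq:Q} the kernel is at most $2e^{-k|x-y|}$, so the integral is
$O(\|F\|_{L^2(I_j)})$ in $L^2(I_j)$. The mean zero condition gives the same bound for
$h_j(x_j)$. Using the equation once more for $\partial_xh_j$, we obtain
$\|h_j\|_{H^1(I_j)}\lesssim\|F\|_{L^2(I_j)}$. The quadratic part of $F$ is absorbed
by \eqref{eq:far}, and so
\begin{equation}\label{eq:hD}
\|h_j\|_{H^1(I_j)}\lesssim D .
\end{equation}

\textbf{Step 2.} (The energy.)
Summing \eqref{eq:bog1} over the intervals $I_j$ yields
\[
E(\bs u;0,2\nu)=\frac12D^2+k\sum_{j=1}^K(\cos\beta_{j-1}+\cos\beta_j).
\]
The left side is at most $2kK+\zeta^2$. We have $\beta_0=0$, and
$\beta_K\lesssim\zeta$ by Lemma~\ref{lem:basic}(2). If $\iota_j=\iota_{j+1}$, then
$u-\ell_j\pi$ changes sign between $x_j$ and $x_{j+1}$, so $\beta_j=0$. Thus
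\begin{equation}\label{eq:Dbeta}
D+\max_j\beta_j\lesssim\zeta+\sum_{j\in\cA}\beta_j .
\end{equation}
Let $j\in\cA$ and $z:=(x_j+x_{j+1})/2$. Take $L\ge1$, and then $\eta_0$ so small that
$x_{j+1}-x_j>2L$. If $y_j\le z$, then $(z,z+L)\subset I_{j+1}$. On this interval,
the minimality of $\beta_j$ and \eqref{eq:Q} give
\[
\beta_j\le|v_{j+1}|\le2e^{kL}\alpha_j+|h_{j+1}|.
\]
If $y_j>z$, then likewise $\beta_j\le|\pi-v_j|\le2e^{kL}\alpha_j+|h_j|$ on
$(z-L,z)\subset I_j$. In either case, averaging and \eqref{eq:hD} give
\[
\beta_j\le2e^{kL}\alpha_j+CL^{-1/2}D .
\]
Insert this in \eqref{eq:Dbeta} and fix $L$ large. We get
$D+\max_j\beta_j\lesssim\alpha+\zeta$.

\textbf{Step 3.}
Applying \eqref{eq:bog2} on each $I_j$, with test function $\chi_\nu\phi$, shows that
$\delta(\bs u;\nu)\lesssim D+\max_j\beta_j$. The factorization
$u_x^2-k^2\sin^2u=w_j(\partial_xv_j+k\sin v_j)$ shows that
$\Omega(\bs u;\nu)\lesssim D$.
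\end{proof}

\subsection{The ejection lemma}

Set $\gamma:=1/(2k)$.

\begin{lem}\label{lem:eject}
The following holds if $\eta_0$ is small enough. Let $\bs u$ solve \eqref{eq:wm} on a
compact interval $J$, and let $\nu:J\to(0,\infty)$ be continuous. Suppose that
\eqref{eq:near} holds on $J$, and that
\[
\delta(\bs u(t);\nu(t))>2C_1\zeta_K(\bs u(t);\nu(t))\qquad\text{for all }t\in J .
\]
Then, with $M:=\max_J\lam_K$,
\[
\min_J\lam_K\ge\frac M2,\qquad
\int_J\Omega(\bs u(t);\nu(t))^{1-\gamma}\ud t\lesssim M .
\]
\end{lem}

\begin{proof}
The hypothesis and Lemma~\ref{lem:coerc} force $\zeta<\alpha$. So $\cA$ is not empty,
and by \eqref{eq:lam'} and the Sobolev inequality,
\begin{equation}\label{eq:all}
\|p\|_{L^2(r\le2\nu)}+\Omega(\bs u;\nu)+|\lam_i'|+\beta_i
+\|h_i\|_{H^1(I_i)}+\|h_i\|_{L^\infty(I_i)}\lesssim\alpha
\end{equation}
for $1\le i\le K$.

\textbf{Step 1.} (The functional.)
Let $L$ be a large constant. We will choose $\eta_0$ after $L$, and the constants in
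Steps 1--3 do not depend on $L$. Let $\psi_0$ be smooth and nonincreasing, equal to
$1$ on $(-\infty,-2L]$ and to $0$ on $[-L,\infty)$, with $|\psi_0'|\le2/L$. Fix
$j\in\cA$, and abbreviate
\[
v:=v_{j+1},\quad q:=q_{j+1},\quad h:=v-q,\quad\lam:=\lam_{j+1},\quad
\psi:=\psi_0(x-x_{j+1}).
\]
The function $v$ solves \eqref{eq:wmx}, and $|rv_t|=|p|$. By \eqref{eq:far}, the
support of $\psi_x$ lies in $I_{j+1}$. Define
\[
V_j(t):=-\int\psi r^2v_th_x .
\]
On $I_{j+1}\cap\operatorname{supp}\psi$ we have $r\le\lam$, and $h_x=O(\alpha)$ in
$L^2$. For $x\le y_j$ we have $h_x=O(1)$ in $L^2$, and
$(r/\lam)^k\lesssim q(y_j)\le\beta_j+|h(y_j)|\lesssim\alpha$. By Cauchy--Schwarz,
\begin{equation}\label{eq:V-size}
|V_j|\lesssim\alpha\big(\lam\alpha+\lam\alpha^{1/k}\big)\lesssim M\alpha^{1+2\gamma}.
\end{equation}

\textbf{Step 2.} (Its derivative.)
Use \eqref{eq:virial} for $v$, and test \eqref{eq:wmx} against $\psi q_x$. Since
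$\psi_t=-(\lam'/\lam)\psi_x$ and $q_t=-(\lam'/\lam)q_x$, the result is
\begin{equation}\label{eq:V'}
V_j'=\int\Big(\psi+\frac{\psi_x}2\Big)p^2
+\frac{\lam'}\lam\int r^2v_t(\psi_xh_x-\psi q_{xx})+B,
\end{equation}
where $B:=\frac12\int\psi_x(v_x^2-k^2\sin^2v)+\la\cT(v),\psi q_x\ra$. By
\eqref{eq:all}, the first term is at least $-C\alpha^2/L$. The second is
$O(e^{-L}\alpha^2)$, because $r\le e^{-L}\lam$ on the support of $\psi$.

To compute $B$ we may assume, by density, that $v$ is smooth. Then
\[
B=-\int\psi h_x\cT(v)=\int\psi h_x\big({-}h_{xx}+k^2(f(q+h)-f(q))\big).
\]
Let $\Pi:=\frac12\sin^2(q+h)-\frac12\sin^2q-f(q)h$. This function tends to zero as
$x\to-\infty$, and it satisfies $|\Pi|\le h^2/2$. The addition formula gives
\[
f(q+h)-f(q)-f'(q)h=-\sin2q\,\sin^2h-\cos2q\,(h-f(h)),
\]
and hence
\[
\big(f(q+h)-f(q)\big)h_x=\Pi_x+q_x\big(\sin2q\,\sin^2h+\cos2q\,(h-f(h))\big).
\]
Integration by parts now yields
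\begin{equation}\label{eq:B}
B=\int\psi_x\Big(\frac{h_x^2}2-k^2\Pi\Big)+k^2\int\psi q_x\sin2q\,\sin^2h
+k^2\int\psi q_x\cos2q\,(h-f(h)).
\end{equation}
The first integral is $O(\alpha^2/L)$ by \eqref{eq:all}. On the support of $\psi$ we
have $q_x>0$ and $0<q\le2e^{-kL}\le\pi/6$. So the second integral is nonnegative,
and $\cos2q\ge\frac12$ in the third.

\textbf{Step 3.} (The attraction.)
Because $j\in\cA$, we have $v=\pi-v_j$, that is,
\[
h=(\pi-q_j-q)-h_j .
\]
The bracket decreases in $x$, and at $y_j$ it equals $h(y_j)+h_j(y_j)=O(\alpha)$.
Hence $h\ge-C\alpha$ on $I_j$. The same bound holds on $I_{j+1}$ by \eqref{eq:all}.
The function $s\mapsto s-f(s)$ is odd, increasing, and $O(|s|^3)$. We split the last
integral in \eqref{eq:B} into three parts.
\begin{itemize}
\item On $[x_j-1,x_j]$ we have $\psi=1$, $h\ge\pi/2-o(1)$, and
$q_x=k\sin q\gtrsim\alpha_j^2$. This part is at least $c\alpha_j^2$, for a constant
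$c>0$.
\item On the rest of $I_j\cup I_{j+1}$ we have $h-f(h)\ge-C\alpha^3$. As
$\int q_x=\pi$, this part is at least $-C\alpha^3$.
\item For $x\le y_{j-1}$ we have $|h|\lesssim1$. By \eqref{eq:Q} and \eqref{eq:far},
this part is bounded in absolute value by
$Cq(y_{j-1})\lesssim\alpha_j^2e^{k(y_{j-1}-x_j)}=o(1)\alpha^2$.
\end{itemize}
We conclude that
\begin{equation}\label{eq:Vj'}
V_j'\ge c\alpha_j^2-C\big(L^{-1}+o(1)\big)\alpha^2 .
\end{equation}

\textbf{Step 4.} (Integration.)
Let $V:=M^{-1}\sum_{j\in\cA}V_j$. Fix $L$ large and then $\eta_0$ small. By
\eqref{eq:V-size} and \eqref{eq:Vj'},
\[
MV'\gtrsim\alpha^2>0,\qquad|V|\lesssim\alpha^{1+2\gamma}\le1 .
\]
Put $\omega:=(1+\gamma)/(1+2\gamma)<1$. Then $|V|^\omega\lesssim\alpha^{1+\gamma}$.
Since $V$ is strictly increasing,
\[
\int_J\alpha^{1-\gamma}\ud t\lesssim M\int_J\frac{V'}{|V|^\omega}\ud t
\le M\int_{-C}^C\frac{\mathrm ds}{|s|^\omega}\lesssim M .
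\]
By \eqref{eq:all}, this proves the bound for $\Omega$. It also gives
$\int_J|\lam_K'|\ud t\lesssim M\max_J\alpha^\gamma=o(1)M$, which proves the bound for
$\lam_K$.
\end{proof}

The constant $\eta_0$ is fixed from now on.

\section{Conclusion of the proof}\label{sec:conclusion}

\subsection{The no-return argument}

\begin{prop}\label{prop:noreturn}
Let $\bs u$ be a finite energy solution of \eqref{eq:wm} and let $K\ge0$. Let
$[a_n,b_n]$ be intervals in its lifespan, and let $\nu_n:[a_n,b_n]\to(0,\infty)$ be
affine functions with $|\nu_n'|\le1$. Write $\delta_n(t):=\delta(\bs u(t);\nu_n(t))$.
If
\[
\eps_n:=\delta_n(a_n)+\delta_n(b_n)
+2C_1\max_{t\in[a_n,b_n]}\zeta_K(\bs u(t);\nu_n(t))+\frac1n
\]
tends to zero, then so does $\max_{[a_n,b_n]}\delta_n$.
\end{prop}

\begin{proof}
We use induction on $K$. The case $K=0$ follows from \eqref{eq:delta}. Let $K\ge1$,
and suppose that $\max\delta_n\ge\eta$ along a subsequence, for some
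$\eta\in(0,\eta_0]$. Replace $[a_n,b_n]$ by the closure of a component of
$\{\delta_n>\eps_n\}$ on which $\delta_n$ reaches $\eta$, keeping the same number
$\eps_n$. For large $n$ we then have
\begin{equation}\label{eq:reduced}
\delta_n(a_n)=\delta_n(b_n)=\eps_n,\qquad
\delta_n\ge\eps_n>2C_1\zeta_K(\bs u;\nu_n)\quad\text{on }[a_n,b_n].
\end{equation}
The scales $\lam_j(t)$ of Section~\ref{ssec:mod} are defined whenever
$\delta_n(t)\le\eta_0$.

\textbf{Step 1.} (Duration of a collision.)
We claim that there is $\eps\in(0,\eta)$ with the following property for all large
$n$. If $[s,s']\subset[a_n,b_n]$, $\delta_n(s)=\delta_n(s')=\eps$, and
$\max_{[s,s']}\delta_n\ge\eta$, then
\begin{equation}\label{eq:length}
s'-s\ge\eps\max\{\lam_K(s),\lam_K(s')\}.
\end{equation}

Suppose not. Along a subsequence there are then intervals $[s_n,s_n']$ on which
$\delta_n$ reaches $\eta$, such that $\delta_n(s_n)=\delta_n(s_n')\to0$ and
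$s_n'-s_n\ll\lam_K(t_n)$ for one of the endpoints $t_n$. With $\lam_0:=0$, choose
numbers $\mu_n$ satisfying
\[
\lam_{K-1}(t_n)+(s_n'-s_n)\ll\mu_n\ll\lam_K(t_n).
\]
In the rest of this step, all limits are uniform in $t\in[s_n,s_n']$. At time $t_n$
the left side of \eqref{eq:close} tends to zero. In particular $\mu_n\ll\nu_n(t)$,
since $|\nu_n'|\le1$. By \eqref{eq:fsp},
\[
E(\bs u(t_n);0,\mu_n/2)\le E(\bs u(t);0,\mu_n)\le E(\bs u(t);0,2\mu_n)
\le E(\bs u(t_n);0,3\mu_n).
\]
Both extremes tend to $2k(K-1)$ by \eqref{eq:multi}, so
$\zeta_{K-1}(\bs u(t);\mu_n)\to0$. Also $\delta(\bs u(t);\mu_n)\lesssim\delta_n(t)$,
because $\chi_{\mu_n}=\chi_{\mu_n}\chi_{\nu_n}$. The induction hypothesis therefore
applies on $[s_n,s_n']$ with the constant radius $\mu_n$, and it gives
\begin{equation}\label{eq:inner}
\delta(\bs u(t);\mu_n)\to0 .
\end{equation}

The energy in the remaining annulus $\mu_n\le r\le2\nu_n(t)$ tends to $2k$. Let
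$v:=\iota_K(u-\ell_{K-1}\pi)$, with the sign and the integer taken at time $t_n$. By
Lemma~\ref{lem:basic}(2), $\sin v\to0$ at both ends of the annulus. At time $t_n$ the
values of $v$ at these ends tend to $0$ and $\pi$, and by continuity in $t$ the same
holds throughout $[s_n,s_n']$. So \eqref{eq:bog1} shows that $p$ and $v_x-k\sin v$
tend to zero in $L^2$ of the annulus. By \eqref{eq:bog2},
\[
\|(\chi_{\nu_n}-\chi_{\mu_n})p\|+\|(\chi_{\nu_n}-\chi_{\mu_n})\cT(u)\|_{-1}\to0 .
\]
Together with \eqref{eq:inner} this gives $\max_{[s_n,s_n']}\delta_n\to0$, a
contradiction. The claim is proved, and we fix $\eps$.

\textbf{Step 2.} (The cut-off.) On $[a_n,b_n]$ define
\[
\rho_n(t):=\min\big\{\nu_n(t),\ \eps_n^{-1/2}\lam_K(a_n)+t-a_n,\
\eps_n^{-1/2}\lam_K(b_n)+b_n-t\big\}.
\]
Each of the three radii encloses energy at least $2kK-o(1)$ as $n\to\infty$,
uniformly in $t$. For the first this is the hypothesis on $\zeta_K$. For the other
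two it follows from \eqref{eq:close} at $a_n$ and $b_n$, and from \eqref{eq:fsp}.
Since $E(\bs u;0,2\nu_n)\to2kK$, we get
\[
\theta_n:=\max_{[a_n,b_n]}E(\bs u;\rho_n,2\nu_n)^{1/2}\to0 .
\]
Let $\fv$ be the functional of Lemma~\ref{lem:lyap} with $\rho=\rho_n$. As
$\rho_n\le\nu_n$, that lemma gives
\begin{gather}
|\fv(a_n)|+|\fv(b_n)|\lesssim\eps_n^{1/2}\big(\lam_K(a_n)+\lam_K(b_n)\big),
\label{eq:ends}\\
\fv'\ge\kappa\,\delta(\bs u;\rho_n)^2-C\theta_n^\gamma\,\Omega(\bs u;\nu_n)^{1-\gamma}.
\label{eq:v'n}
\end{gather}

\textbf{Step 3.} (Integration.)
Fix a large $n$. Let $(s_i,s_i')$, $1\le i\le i_*$, be the components of
$\{\delta_n>\eps\}$ on which $\delta_n$ reaches $\eta$, in increasing order. There is
at least one, and there are finitely many by uniform continuity. Their complement in
$[a_n,b_n]$ consists of compact intervals $J_0,\dots,J_{i_*}$, possibly degenerate,
on which $\delta_n<\eta$. Put $M_i:=\max_{J_i}\lam_K$.

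By \eqref{eq:reduced}, Lemma~\ref{lem:eject} applies on each $J_i$. So
$\lam_K\ge M_i/2$ there, and \eqref{eq:v'n} gives
\[
\int_{J_i}\fv'\ud t\ge-C\theta_n^\gamma M_i .
\]
On $(s_i,s_i')$ we have $\delta(\bs u;\rho_n)\ge\eps-C\theta_n$ by \eqref{eq:delta}.
Since $\Omega\lesssim1$, it follows that $\fv'\ge\kappa\eps^2/2$ there. By
\eqref{eq:length},
\[
\int_{s_i}^{s_i'}\fv'\ud t\ge\frac{\kappa\eps^3}2\max\{\lam_K(s_i),\lam_K(s_i')\}
\ge\frac{\kappa\eps^3}8(M_{i-1}+M_i).
\]
Adding all these inequalities and using \eqref{eq:ends}, we obtain
\[
\Big(\frac{\kappa\eps^3}8-C\theta_n^\gamma\Big)\sum_{i=0}^{i_*}M_i
\le\fv(b_n)-\fv(a_n)\le C\eps_n^{1/2}(M_0+M_{i_*}).
\]
This is impossible for large $n$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu=\tau/4$, $N$ and $t_n$ from Corollary~\ref{cor:seq}.
Proposition~\ref{prop:noreturn}, applied with $K=N$ on the intervals
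$[t_n,t_{n+1}]$, shows that
\[
\delta(\bs u(t);\nu(t))+\zeta_N(\bs u(t);\nu(t))\to0\qquad\text{as }t\to T_+ .
\]
By Lemma~\ref{lem:basic}(2) and continuity in time, the value of $u(t)$ at
$r=2\nu(t)$ converges to $m_\Delta\pi$ for some integer $m_\Delta$.

If $N\ge1$, Section~\ref{ssec:mod} provides constant signs $\iota_j$ and $C^1$ scales
$\lam_j(t)$ on an interval $[T_0,T_+)$, for which the left side of \eqref{eq:close}
tends to zero. Necessarily $\ell_N=m_\Delta$. Thus $\lam_j/\lam_{j+1}\to0$ for
$1\le j\le N$, and, by \eqref{eq:Q},
\begin{equation}\label{eq:interior}
\Big\|\chi_{\nu(t)}(\bs u(t)-m_\Delta\bs\pi)
-\sum_{j=1}^N\iota_j(\bs Q_{\lam_j(t)}-\bs\pi)\Big\|_\E\to0 .
\end{equation}
If $N=0$, then \eqref{eq:interior} follows from Lemma~\ref{lem:basic}(2).
Proposition~\ref{prop:rad} below identifies the remaining part
$(1-\chi_\nu)(\bs u-m_\Delta\bs\pi)$ with the radiation, up to an error that vanishes
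in $\E$. This proves the decomposition.

Finally, if $T_+<\infty$, then $E(\bs u(t);0,\tau(t))\to2kN$ by Theorem~\ref{thm:ss},
and so $N\ge1$ by Lemma~\ref{lem:cauchy}.
\end{proof}

\subsection{Absence of elastic collisions}

\begin{proof}[Proof of Proposition~\ref{prop:inelastic}]
By \eqref{eq:multi}, $E(\bs u)=2kN$ and $\|p\|+\|\cT(u)\|_{-1}\to0$ as $t\to T_\pm$.
Let $a_n\downarrow T_-$ and $b_n\uparrow T_+$. By \eqref{eq:fsp} we can choose
constants $\nu_n\to\infty$ so large that $E(\bs u(t);\nu_n,\infty)\to0$ uniformly on
$[a_n,b_n]$. Proposition~\ref{prop:noreturn} gives $\delta(\bs u(t);\nu_n)\to0$ for
each fixed $t$. Hence $u_t=0$.
\end{proof}

\appendix

\section{Extraction of the radiation}\label{sec:rad}

The next statement is known \cite{CKLS1,CKLS2,Cote,JK,JL}. We deduce it from
Theorem~\ref{thm:ss}, using a multiplier of Morawetz type \cite{Mor} in the global
case. In this appendix we work in the variable $r$.

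\begin{prop}\label{prop:rad}
Let $\bs u$ be as in Theorem~\ref{thm:main}. Let
$m_\Delta\pi=\lim_{t\to T_+}u(t,\tau(t)/2)$, and put
\[
\bs z(t):=(1-\chi_{\tau(t)/4})(\bs u(t)-m_\Delta\bs\pi).
\]
If $T_+<\infty$, then $\bs z(t)$ converges in $\E_{0,m-m_\Delta}$ as $t\to T_+$. If
$T_+=\infty$, then $m_\Delta=m$ and $S(-t)\bs z(t)$ converges in $\E$.
\end{prop}

\begin{proof}
Let $E_*$ be as in \eqref{eq:Estar}.

\textbf{Blow-up solution.}
For $R>0$, the function $(1-\chi_{R/2})(u-m\pi)$ solves \eqref{eq:lin} with a source
that is bounded in $L^2(r\ud r)$. By Duhamel's formula, $\bs u(t)$ is Cauchy in
$\E(R,\infty)$ as $t\to T_+$. Next, for any $s<T_+$, \eqref{eq:fsp} gives
\[
\limsup_{t\to T_+}E(\bs u(t);\tau(t)/4,R)\le E(\bs u(s);0,R+\tau(s))-E_* .
\]
By Theorem~\ref{thm:ss}, the right side is as small as we wish if we take $s$ near
$T_+$ and then $R$ small. By Lemma~\ref{lem:basic}(2), so is
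$\limsup_{t\to T_+}\|\bs z(t)\|_{\E(0,R)}$. Thus $\bs z(t)$ is Cauchy.

\textbf{Global solution.}
We may assume that $m=0$. For large $A$ and then large $t$, the energy on $(t/4,t-A)$
is small by Theorem~\ref{thm:ss}. The energy on $(t+A,\infty)$ is small by
\eqref{eq:fsp} and conservation of energy. The oscillation of $u$ on $[t-A,t+A]$ is
$O(\sqrt{A/t})$. So Lemma~\ref{lem:basic}(2) gives $\sup_{r\ge t/4}|u(t,r)|\to0$.
Consequently $m_\Delta=0$, and
\begin{equation}\label{eq:znorm}
\|\bs z(t)\|_\E^2\to2(E(\bs u)-E_*).
\end{equation}

Fix $A>0$. Put $U:=r^{1/2}u$ and $W(u):=\frac{k^2}2\sin^2u-\frac18u^2$, so that
$U_{tt}-U_{rr}=-r^{-3/2}W'(u)$. Define
\[
\mathfrak e:=\frac r2\Big(u_t^2+u_r^2+\frac{k^2\sin^2u}{r^2}\Big)+U_tU_r,\qquad
\mathfrak m:=ru_tu_r+\frac{U_t^2+U_r^2}2-\frac{W(u)}r .
\]
The local energy identity and the equation for $U$ give
\begin{align*}
\partial_t\mathfrak e-\partial_r\mathfrak m&=-r^{-2}\big(W(u)+\tfrac12uW'(u)\big),\\
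\mathfrak e+\mathfrak m&=\frac r2(u_t+u_r)^2+\frac12(U_t+U_r)^2+\frac{u^2}{8r}\ge0 .
\end{align*}
For small $u$ we have $W+\frac12uW'=(k^2-\frac14)u^2+O(u^4)\ge\frac12u^2$. Hence, for
large $t$ and in the sense of distributions,
\[
\frac{\mathrm d}{\mathrm dt}\int_{t-A}^\infty\mathfrak e\ud r\le-\frac12Y(t),\qquad
Y(t):=\int_{t-A}^\infty\frac{u^2}{r^2}\ud r .
\]
The integral of $\mathfrak e$ is bounded, so $Y$ is integrable near $t=\infty$.
Integrating $\partial_r(r^{-1/2}u^2)$ and using Cauchy--Schwarz, we find
$\sup_{r\ge t-A}r^{-1}u^4\lesssim Y$. Now $u$ solves \eqref{eq:lin} with the source
$F:=k^2r^{-2}(u-f(u))$, and
\[
\int_{t-A}^\infty F^2\,r\ud r\lesssim\int_{t-A}^\infty\frac{u^6}{r^3}\ud r
\lesssim Y(t)^2 .
\]
For large $t$ we have $\bs z(t)=\bs u(t)$ on $r\ge t-A$. The energy inequality for
\eqref{eq:lin} in this region therefore gives
\[
\sup_{t\ge T}\|\bs z(t)-S(t-T)\bs z(T)\|_{\E(t-A,\infty)}
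\lesssim\int_T^\infty Y\ud t\to0\qquad\text{as }T\to\infty .
\]
By \eqref{eq:znorm}, the full squared norms of $\bs z(t)$ and $S(t-T)\bs z(T)$ differ
by $o(1)$, uniformly in $t\ge T$. Subtracting the exterior parts, we see that the
same holds for their squared norms in $\E(0,t-A)$. Since $S$ is unitary,
\begin{align*}
\limsup_{T\to\infty}\sup_{t\ge T}\|S(-t)\bs z(t)-S(-T)\bs z(T)\|_\E^2
&\le4\limsup_{t\to\infty}\|\bs z(t)\|_{\E(0,t-A)}^2\\
&\lesssim\limsup_{t\to\infty}E(\bs u(t);t/4,t-A).
\end{align*}
Letting $A\to\infty$ and using Theorem~\ref{thm:ss}, we conclude that
$S(-t)\bs z(t)$ is Cauchy.
\end{proof}

\end{document}
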